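\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fas}{\operatorname{fas}}
\newcommand{\fwd}{\operatorname{fwd}}
\newcommand{\bwd}{\operatorname{bwd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\ebd}{e_{\mathrm{bd}}}

\title{Tolerant Testing of Directed Acyclicity:\\ Sublinear with Incoming Edges, Linear without}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tolerant testing of acyclicity in directed graphs of bounded outdegree, where the task is to tell graphs with a small feedback arc set from graphs that are far from acyclic. For every outdegree bound $d$ and every $\eps>0$, we give an algorithm that makes $O(n^{1-c})$ queries to incoming and outgoing edges, where $c=c(d,\eps)>0$. It rejects graphs that are $\eps$-far from acyclic, and it accepts graphs with a feedback arc set of size $n/\log\log\cdots\log n$, for any fixed number of logarithms. At this tolerance, a graph that must be accepted can have more disjoint cycles than a graph that must be rejected. We also show that the incoming edges are necessary: for one absolute pair $(d,\eps)$ and every tolerance $\delta>0$, a tester that sees only outgoing edges needs $\Omega(\delta^3n)$ queries.

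Our tester constructs a feedback arc set implicitly, using two tools. The first says that in every bounded-degree graph one can either cut off many small pieces, or predict any labeling with few cut edges from short advice and sublinearly many queries. The second turns such predictions into a nearly monotone labeling. Its loss depends on $n$ only through $\log^*n$, and it builds on a recursion from differential privacy.
\end{abstract}

\section{Introduction}

A \emph{property tester} reads a small part of its input and decides whether the input has a given property or is far from having it \cite{RS96,GGR98}. A \emph{tolerant} tester \cite{PRR06} must also accept the inputs that are close to the property, and so it gives information about the distance itself. For acyclicity of a directed graph $G$, this distance is a classical quantity: the size $\fas(G)$ of a minimum \emph{feedback arc set}, that is, of a smallest set of edges meeting every directed cycle.

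We work in the incidence-lists models of Bender and Ron \cite{BR02}. The input has $n$ vertices and outdegree at most a constant $d$. In the \emph{unidirectional} model, a query asks for the $i$-th outneighbor of a vertex and returns $\bot$ if there is none. In the \emph{bidirectional} model, one may also ask for the $i$-th inneighbor. A graph is \emph{$\eps$-far} from acyclic if $\fas(G)\ge\eps dn$, and \emph{$\delta$-close} if $\fas(G)\le\delta dn$. A \emph{$(\delta,\eps)$-tester} accepts $\delta$-close graphs and rejects $\eps$-far graphs, with error probability at most $\frac13$. We call $\delta$ its \emph{tolerance}.

\paragraph{Previous bounds for testing acyclicity.}
The literature on these models consists of lower bounds. Bender and Ron proved that $\Omega(n^{1/3})$ queries are needed, and Chen, Randolph, Servedio, and Sun \cite{CRSS22} proved $\widetilde\Omega(n^{5/9})$ for finding a cycle in the unidirectional model. In the same model, Czumaj, Peng, and Wang \cite{CPW26} recently obtained $\Omega(n^{1-\eta})$ for every $\eta>0$, at a distance $\eps_\eta$ that shrinks with $\eta$. They asked whether a fixed pair $(d,\eps)$ admits a tester with $o(n)$ queries or forces $\Omega(n)$ queries. For tolerant testing, Yoshida \cite{Yos26a} derived a linear lower bound for some pair of constant thresholds from the hardness of $3$-colorability. Such a bound leaves room for a sublinear tester with a smaller tolerance.

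\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Work & Model & Tolerance & Queries\\
\midrule
Bender and Ron \cite{BR02} & unidirectional & $0$ & $\Omega(n^{1/3})$\\
Czumaj, Peng, Wang \cite{CPW26} & unidirectional & $0$ & $\Omega(n^{1-\eta})$ at distance $\eps_\eta$\\
Yoshida \cite{Yos26a} & unidirectional & some constant & $\Omega(n)$\\
\addlinespace
\textbf{Theorem~\ref{thm:upper}} & bidirectional & $1/\log^{(j)}n$, any fixed $j$ & $O(n^{1-c})$\\
\textbf{Theorem~\ref{thm:lower}} & unidirectional & every $\delta>0$ & $\Omega(\delta^3n)$\\
\bottomrule
\end{tabular}
\caption{Selected bounds for testing acyclicity with two-sided error, at constant outdegree and constant distance. Here $\log^{(j)}$ is the $j$-fold iterated logarithm.}
\end{table}

\subsection{Our results: a sublinear tolerant tester and a linear lower bound}

We take up the question of \cite{CPW26} for tolerant testers, and we find that the answer depends on the model. Our main result is an algorithm.

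\begin{theorem}\label{thm:upper}
For every $d\ge1$ and $\eps\in(0,1)$, there are a constant $c>0$ and a bidirectional algorithm with $O(n^{1-c})$ queries such that the following holds. For every fixed $j$ and all sufficiently large $n$, the algorithm is a $(1/\log^{(j)}n,\eps)$-tester for acyclicity of $n$-vertex directed graphs with outdegree at most $d$.
\end{theorem}

The exponent $c$ does not depend on $j$, and the indegrees are unrestricted. When the algorithm accepts, it also provides an oracle for a feedback arc set of size less than $\eps dn$, which decides membership of an edge with $O(n^{1/3})$ queries. We bound only the number of queries, not the running time.

A tolerance above $1/\log n$ changes the nature of the problem. There are $\eps$-far graphs of girth $\Omega(\log n)$, such as the cores of \cite{CPW26}, and they contain only $O(n/\log n)$ edge-disjoint cycles. A graph that Theorem~\ref{thm:upper} accepts may contain $n/\log\log n$ disjoint triangles. So the two cases cannot be separated by finding a cycle, or even by knowing the maximum fractional packing of cycles. That packing underlies the polynomial-time $O(\log n\log\log n)$-approximation of $\fas(G)$ \cite{Sey95,ENSS98}.

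Our second result shows that outgoing edges alone do not allow such an algorithm.

\begin{theorem}\label{thm:lower}
There are absolute constants $d$ and $\eps,c>0$ such that, for all sufficiently large $n$ and every $\delta\in(0,\eps)$, every unidirectional $(\delta,\eps)$-tester for acyclicity of $n$-vertex directed graphs with outdegree at most $d$ makes at least $c\delta^3n$ queries.
\end{theorem}

Thus, at one fixed pair $(d,\eps)$, every constant tolerance forces $\Omega(n)$ queries. In particular, $o(n)$ queries to outgoing edges cannot approximate $\fas(G)$ within any constant factor, even with an additive error of $\eps dn/2$. At tolerance $1/\log\log n$, the two theorems separate the models: $O(n^{1-c})$ queries suffice in one, and $\Omega(n/(\log\log n)^3)$ are necessary in the other.

Two cases are not decided here: constant tolerance in the bidirectional model, and tolerance zero in the unidirectional model, which is the original setting of \cite{CPW26}.

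\subsection{Related work}

\paragraph{Sublinear testers.}
Peng and Yoshida \cite{PY23} gave tolerant testers for Max-Cut and Unique Games on expanders, and Yoshida \cite{Yos26b} treated general graphs. Yoshida also gave one-sided sublinear testers for 2SAT \cite{Yos26c} and for all finite constraint languages of bounded width \cite{Yos26d}. These results do not cover acyclicity, where the constraints are inequalities over a domain that grows with $n$. Our tester shares two features with that of \cite{Yos26d}. It composes a constant number of oracles whose exponents grow geometrically, and it stores reverse searches during preprocessing.

\paragraph{Ideas that we use.}
The alternative between small nonexpanding sets and few large eigenvalues is due to Arora, Barak, and Steurer \cite{ABS15}. Our Theorem~\ref{thm:dichotomy} is a counterpart of it for query algorithms. Spectral oracles for clusterable graphs appear in \cite{GKLMS21}. Our proof also uses the bidirectional estimator of Banerjee and Lofgren \cite{BL15}, a sampled peeling process in the spirit of \cite{KMNT20}, entropy increments of random walks (see \cite{BDKY15,Yos26c}), and correlated sampling \cite{KT02}. Lemma~\ref{lem:stable} adapts the recursion for private quasi-concave optimization and interior points \cite{BNS16,BNSV15}. The lower bound uses a periodic cover, as does \cite{CPW26}, and the sparsity of small subgraphs of a random graph, as does \cite{BOT02}.

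\section{Overview of the techniques}

Since cycles are no evidence against the input, our tester tries to build a small feedback arc set and rejects when it gets stuck. It works in a constant number of rounds. A typical round finds a labeling of the vertices with many forward edges and far fewer backward edges. The backward edges join the feedback arc set, the forward edges can then be ignored, and the next round deals with the remaining edges. Any such labeling will do. The tester can therefore search a large family of candidates and check them all on one random sample.

\subsection{Two barriers}

Fix an ordering $h$ with few backward edges. We would like to learn a coarse version of $h$ and use it as the labeling.

\paragraph{Barrier 1: the coarse ordering is hard to learn.}
A useful coarsening cuts a constant fraction of the edges. A random walk of logarithmic length may therefore keep its label with only polynomially small probability. If the walk spreads out, linear algebra can undo this decay. But the graph may contain small sets that expand poorly, and the rare walks trapped in them can overwhelm the signal. Exploring these sets at every step of every walk would use up all our savings.

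\paragraph{Barrier 2: the errors exceed the progress.}
The number of wrongly predicted labels is a large multiple of the number of edges that the coarsening cuts. So the prediction itself may have as many backward as forward edges. One can repair it by a minimum cut for each bit of the labels, but a backward edge of $h$ may then be paid for once per bit, which loses a factor $\log n$.

\subsection{Splitting or predicting}

Let $s$ be a small power of $n$. Call a walk \emph{heavy} if its endpoint is reached from its start with probability more than about $1/s$. We run a short random process that \emph{freezes} the vertices carrying too much heavy traffic. If many vertices freeze, an entropy argument turns the heavy walks into small pieces with a small boundary, and the round solves these pieces by brute force. If few vertices freeze, we penalize walks for visiting them. This suppresses the heavy walks and hardly affects the labeling, which can then be reconstructed from advice at $n/s^{0.9}$ random vertices.

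Deciding whether a vertex is frozen costs about $s^{0.6}$ queries. We can afford this because we first find walks that end at the advice vertices, and only then evaluate their penalties. Moreover, the queries do not depend on the advice, so one sample checks all advice strings.

\subsection{From thresholds to labelings}

We use the prediction only to attach a \emph{threshold} to every edge. It suffices that a small fraction of these thresholds lie between the $h$-values of the two endpoints. Correct thresholds strictly increase along a path without backward edges. Hence a local procedure can discard long nonincreasing runs and still keep many edges. From the kept thresholds, every vertex computes a sorted list of plausible labels, and along every edge these lists increase up to a shift by one position. A selection lemma then picks one label per vertex, almost always in the right order. The required length of the lists depends on $n$ only through $\log^*n$, and this determines our tolerance.

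\subsection{The lower bound}

In the hard instances, almost all edges point into a small set of \emph{hubs}. Deleting the edges that leave the hubs is cheap, so hubs may have the same distribution of outgoing edges as every other vertex. Unlike the masking regions of \cite{CPW26}, they need not be acyclic. The distance to acyclicity is determined by a hidden core, which the tester sees only as a subcritical random subset of the graph it has explored.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} derives Theorem~\ref{thm:upper} from two technical theorems, which are proved in Sections~\ref{sec:round} and~\ref{sec:dich}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and can be read independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and notation}

Input graphs are simple directed graphs on $V=[n]$; opposite edges are allowed. The \emph{degree} of a vertex is its indegree plus its outdegree. Distances and balls ignore directions. Except in Sections~\ref{sec:compose} and~\ref{sec:lower}, all degrees are at most a constant $\Delta\ge2$, and a query returns all edges at a vertex. A ball of radius $R$ then has at most $\Delta^{R+1}$ vertices.

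Logarithms are natural, $n$ is sufficiently large, and $\tO$ hides powers of $\log n$. Hidden constants may depend on all fixed parameters. Random choices are made on first use and then stored. Thus a randomized procedure defines one global object, of which we evaluate only a part.

\paragraph{Slow functions.}
A function of $n$ is \emph{slow} if, for every fixed $j$, it is at most $\log^{(j)}n$ for all large $n$. Constants and $\log^*n$ are slow. Slow functions are closed under sums, products, and exponentiation.

\paragraph{Local rules.}
A \emph{local rule} of radius $R$ computes a value at every vertex, deterministically, from $n$ and the ball of radius $R$ around that vertex, including IDs and any data on the edges. We use the following result of Linial \cite{Lin92}: in undirected graphs with maximum degree $k$ and distinct IDs from $[n']$, a local rule of radius $O(k^2+\log^*n')$ computes a maximal independent set.

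\paragraph{Labelings and moves.}
A \emph{labeling} $g$ maps $V$ to a linearly ordered set. An edge $(u,v)$ is \emph{forward} if $g(u)<g(v)$, \emph{backward} if $g(u)>g(v)$, and \emph{cut} in either case. We write $\fwd(g)$ and $\bwd(g)$ for the numbers of forward and backward edges. An \emph{ordering} is a bijection $h:V\to[n]$, and $\fas(G)$ is the minimum of $\bwd(h)$ over all orderings.

A \emph{move} in $G$ is a pair $(D,F)$ of disjoint sets of edges such that no directed cycle of $G-D$ meets $F$. Adding $D$ to a feedback arc set of $G-D-F$ gives a feedback arc set of $G$. The backward and forward edges of any labeling form a move.

\subsection{Stable selection}

A \emph{chain} of length $R$ is a sequence $I_1\subseteq\dots\subseteq I_R$ of nonempty integer intervals. Two chains $I,I'$ are \emph{close} if $I_i\subseteq I'_{i+1}$ and $I'_i\subseteq I_{i+1}$ for all $i<R$. We prove the following lemma in Section~\ref{sec:select}.

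\begin{lemma}[Stable selection]\label{lem:stable}
Let $\eta\in(0,1)$ with $1/\eta$ slow. There are a slow $R$ and a random map $\chi$, with a slow number of possible outcomes, that sends every chain $I$ of length $R$ in $\{0,\dots,n\}$ to a point of $I_R$, such that $\Pr[\chi(I)\ne\chi(I')]\le\eta$ whenever $I$ and $I'$ are close.
\end{lemma}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The two main tools}

Consider a family of disjoint vertex sets, called \emph{pieces}, which need not cover $V$. Let $\ein$ be the number of edges with both endpoints in the same piece. The other edges with an endpoint in some piece are \emph{boundary edges}, and $\ebd$ is their number.

\begin{theorem}[Splitting or predicting]\label{thm:dichotomy}
For all constants $\Delta\ge2$, $\lambda\ge1$, and $\zeta\in(0,1)$, there are constants $\phi\in(0,\zeta)$ and $C\ge1$ with the following property. For every fixed $a\in(0,\frac12]$ and $s=n^a$, there are two randomized procedures.
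\begin{itemize}
\item The \emph{splitter} defines a family of pieces. With $s^C$ queries, it lists the piece containing a given vertex or reports that there is none.
\item The \emph{predictor} makes $\tO(n/s^{1/10})$ queries and defines a family $\mathcal T$ of labelings $V\to[n]$, indexed by $\exp(\tO(n/s^{9/10}))$ advice strings. With $\tO(s^{3/4})$ further queries, it evaluates \emph{all} these labelings at a given vertex.
\end{itemize}
For every graph of degree at most $\Delta$, at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item With probability at least $\phi$, the pieces satisfy $\ein-\lambda\ebd\ge\phi n$.
\item For every labeling $\tau:V\to[n]$ that cuts at most $\phi n$ edges, with probability at least $\frac12$ some member of $\mathcal T$ agrees with $\tau$ on all but $\zeta n$ of the nonisolated vertices.
\end{enumerate}
\end{theorem}

For the second tool, suppose that every edge $e$ carries a \emph{threshold} $\theta(e)\in[n]$. An edge $e=(u,v)$ is \emph{correct} for an ordering $h$ if $h(u)\le\theta(e)<h(v)$.

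\begin{theorem}[From thresholds to labelings]\label{thm:round}
Let $\Delta\ge2$ and $\lambda\ge1$ be constants, and let $\kappa\in(0,1)$ with $1/\kappa$ slow. There are slow functions $\Lambda$ and $1/\kappa'$, and a slow number of local rules of slow radius, such that the following holds for every graph of degree at most $\Delta$ with thresholds. If some ordering has at most $n/\Lambda$ backward edges and at least $\kappa n$ correct edges, then one of the rules computes a labeling $g$ with
\[
 \fwd(g)-\lambda\bwd(g)\ge\kappa'n.
\]
\end{theorem}

\subsection{One round}

Given $\lambda\ge1$, the \emph{score} of a move $(D,F)$ is $|F|-\lambda|D|$.

\begin{proposition}\label{prop:round}
For all constants $\Delta\ge2$, $\lambda\ge1$, and $\mu\in(0,1)$, there are constants $\phi>0$ and $C\ge1$ and a slow $\Lambda$ with the following property. For every fixed $a\in(0,\frac12]$ and $s=n^a$, there is a procedure that makes $\tO(n/s^{1/10}+s^C)$ queries to a graph $G$ of degree at most $\Delta$, and either fails or returns a move $(D,F)$. The edges of $D$ and of $F$ at a given vertex can be listed with $s^C$ queries. With probability $1-o(1)$,
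\begin{enumerate}[label=(\roman*)]
\item a returned move has score at least $\phi n/32$, and
\item a move is returned if $G$ has at least $\mu n$ edges and $\fas(G)\le n/\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\zeta=\mu/(8\Delta)$. Take $\phi$ and $C$ from Theorem~\ref{thm:dichotomy}, and increase $C$ by one. Take $R$ and $\chi$ from Lemma~\ref{lem:stable} with $\eta=\phi/(2\Delta)$, and put $b=\Delta^{R+1}$ and $\kappa=2\zeta/b$. Apply Theorem~\ref{thm:round} with this $\kappa$ and with $2\lambda$ in place of $\lambda$, and increase $\Lambda$ so that $\Lambda\ge\max\{b/\zeta,4\lambda/\phi\}$. Put $m=\lceil1/\kappa'\rceil$.

\emph{Candidates from pieces.} Run the splitter $\lceil\log n\rceil$ times independently. Each run gives a move: $D$ consists of the boundary edges and a canonically chosen minimum feedback arc set of every piece, and $F$ consists of the other edges inside pieces.

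\emph{Candidates from predictions.} For each $i\in[m]$, let $\mathcal T_i$ be the union of the families from $\lceil\log n\rceil$ fresh runs of the predictor. A \emph{plan} has at most $m$ steps. Step $i$ specifies a labeling $\tau_i\in\mathcal T_i$, an index $k_i\in[b]$, and one of the local rules. Starting from $G_0=G$, step $i$ acts as follows. Every edge $(u,u')$ of $G_{i-1}$ receives the threshold $\tau_i(v)$, where $v$ is the $k_i$-th vertex, in order of IDs, of the radius-$R$ ball around $u$ in $G$; if the ball is too small, take $v=u$. The rule then computes a labeling $g_i$ of $G_{i-1}$, and $G_i$ consists of the edges of $G_{i-1}$ that $g_i$ does not cut. The move of the plan is that of the lexicographic labeling $(g_1,g_2,\dots)$.

\emph{Choosing a candidate.} There are $\exp(\tO(n/s^{9/10}))$ plans. The move of a plan at a vertex depends only on the graph and the predictions within a slow radius. Hence $\tO(s^{3/4})$ queries evaluate all plans at that vertex. A score is a sum of bounded terms, one for the outgoing edges of each vertex. By Hoeffding's inequality and a union bound, $\tO(n/s^{9/10})$ random vertices give the scores of all plans to within $\phi n/32$, with probability $1-o(1)$. This costs $\tO(n/s^{3/20})$ queries. For the candidates from pieces, $O(\log n)$ random vertices suffice. We return a candidate with estimated score at least $\phi n/16$, and fail if there is none. This gives (i) and the query bounds.

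For (ii), it suffices to show that some candidate has score at least $\phi n/8$. Fix an ordering $h$ with at most $n/\Lambda$ backward edges.

\emph{Case (a) of Theorem~\ref{thm:dichotomy}.} With probability $1-o(1)$, some run has $\ein-\lambda\ebd\ge\phi n$. The minimum feedback arc sets of its pieces have total size at most $\fas(G)$. So its score is at least $\phi n-(1+\lambda)n/\Lambda\ge\phi n/2$.

\emph{Case (b).} We build a plan step by step, and stop as soon as more than $\phi n/2$ edges have been cut. Suppose that we have not stopped before step $i$. For a vertex $v$ that is not isolated in $G_{i-1}$ and for $j\in[R]$, let $B_j(v)$ be its radius-$j$ ball in $G_{i-1}$, and put
\[
 I_j(v)=\Bigl[\min_{B_j(v)}h,\ \max_{B_j(v)}h-1\Bigr].
\]
Neighbors in $G_{i-1}$ have close chains. Let $\tau(v)=\chi(I(v))$, and let $\tau=1$ on the vertices isolated in $G_{i-1}$. For some outcome of $\chi$, this labeling cuts at most $\phi n/2$ edges of $G_{i-1}$, and hence at most $\phi n$ edges of $G$. It is chosen independently of $\mathcal T_i$. Therefore, except with probability $2^{-\log n}$, some $\tau_i\in\mathcal T_i$ agrees with $\tau$ on all but $\zeta n$ nonisolated vertices of $G$.

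The graph $G_{i-1}$ has at least $\mu n/2$ edges, and so at least $4\zeta n$ nonisolated vertices. At most $bn/\Lambda\le\zeta n$ of them have a backward edge of $h$ inside $B_R(v)$. Thus at least $2\zeta n$ of them have no such edge and satisfy $\tau_i(v)=\tau(v)$. For each such $v$, the connected set $B_R(v)$ contains a vertex with $h\le\tau(v)$ and a vertex with $h>\tau(v)$. It therefore contains an edge $(u,u')$ of $G_{i-1}$ with $h(u)\le\tau_i(v)<h(u')$. This edge and the rank of $v$ in the ball around $u$ together determine $v$. By pigeonhole, some index $k_i$ makes at least $2\zeta n/b=\kappa n$ edges correct. Theorem~\ref{thm:round} now gives a rule with $\fwd(g_i)-2\lambda\bwd(g_i)\ge\kappa'n$ in $G_{i-1}$.

Every step cuts at least $\kappa'n$ new edges, so we stop within $m$ steps. The total failure probability is at most $m2^{-\log n}=o(1)$. The resulting move satisfies $|F|\ge2\lambda|D|$ and $|F|+|D|>\phi n/2$. Its score is at least $|F|/2\ge\phi n/6$.
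\end{proof}

\subsection{Composing the rounds}\label{sec:compose}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d'=\lceil4d/\eps\rceil$. At most $\eps n/4$ vertices have indegree above $d'$, and one query recognizes such a vertex. Let $D_0$ consist of their outgoing edges, and $F_0$ of their other incident edges. This is a move with $|D_0|\le\eps dn/4$. The graph $G^1=G-D_0-F_0$ has degree at most $\Delta=d+d'$, and a query to it costs $O(1)$ queries to $G$.

Apply Proposition~\ref{prop:round} with $\lambda=8/\eps$ and $\mu=\eps/4$. Put
\[
 r=\lfloor32d/\phi\rfloor+1,\qquad a_i=\frac{(40C)^{i-r}}{4C}\quad(i\in[r]).
\]
In round $i$, we estimate the number of edges of $G^i$ to within $\eps n/8$ from $O(\log n)$ random vertices. If the estimate is at most $3\eps n/8$, we accept. Otherwise, we run Proposition~\ref{prop:round} on $G^i$ with $a=a_i$. If it fails, we reject. If it returns $(D_i,F_i)$, we continue with $G^{i+1}=G^i-D_i-F_i$. We also reject if round $r$ is completed.

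\emph{Correctness.} Every round uses fresh randomness, so with probability $1-o(1)$ all estimates and guarantees hold. Suppose that we accept in round $i$. Then $D_0,\dots,D_{i-1}$ and the edges of $G^i$ form a feedback arc set of $G$. Since $|D_j|\le|F_j|/\lambda$ for $j\ge1$, its size is at most $\eps dn/4+dn/\lambda+\eps n/2<\eps dn$. Hence $\eps$-far graphs are rejected.

Suppose now that $\fas(G)\le n/\Lambda$. The same bound holds for every subgraph, and we call the procedure only on graphs with at least $\mu n$ edges, so it never fails. Each completed round removes at least $\phi n/32$ of the at most $dn$ edges. Thus round $r$ cannot be completed, and we accept. As $d\Lambda$ is slow, this case includes all $(1/\log^{(j)}n)$-close graphs for large $n$.

\emph{Queries.} A query to $G^i$ costs $O(n^{C(a_1+\dots+a_{i-1})})=O(n^{a_i/39})$ queries to $G$. Round $i$ therefore costs
\[
 \tO\bigl((n^{1-a_i/10}+n^{1/4})\,n^{a_i/39}\bigr)=O(n^{1-a_1/20}),
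\]
and we take $c=a_1/20$. The first bound also shows that membership in the feedback arc set is decided with $O(n^{1/3})$ queries.
\end{proof}

\section{From thresholds to labelings}\label{sec:round}

We first prove Lemma~\ref{lem:stable} and a one-sided version of it. We then use the latter to prove Theorem~\ref{thm:round}.

\subsection{Two selection lemmas}\label{sec:select}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
We define the map on chains of length $N$ in $\{0,\dots,k\}$ by recursion on $k$, where $N$ is a large power of $4$. The map first finds three candidates $c_1,c_2,c_3$, not necessarily distinct, one of which lies in $I_{N/2+1}$. It then scans $[3]\times[N]$ in a fresh random order, and returns $c_j$ for the first pair $(j,i)$ with $c_j\in I_i$. At least $N/2$ pairs qualify. If two close chains have the same candidates, then their sets of qualifying pairs differ in at most three pairs. In this case the outputs differ with probability at most $6/N$.

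If $k\le2$, the candidates are $0,1,2$. Otherwise, let $\ell_i$ be the least $\ell$ such that $I_i$ lies in a dyadic interval $[q2^\ell,(q+1)2^\ell-1]$. The intervals
\[
 [\ell_{N/4+2-i},\ \ell_{N/4+1+i}],\qquad i\in[N/4],
\]
form a chain in $\{0,\dots,\lceil\log_2(k+1)\rceil\}$, and close chains give close chains. Apply the recursion to select a point $\ell\in[\ell_2,\ell_{N/2+1}]$. Let $B$ be the dyadic interval of size $2^\ell$ containing $I_2$. The candidates are the two endpoints of $B$ and the last point of its left half; if $\ell=0$, all three are the single point of $B$.

The interval $I_{N/2+1}$ contains a candidate. Indeed, if it is not inside $B$, then it contains an endpoint of $B$. If it is inside $B$, then $\ell=\ell_{N/2+1}$, and so either $\ell=0$ or it meets both halves of $B$. Moreover, if two close chains select the same $\ell$, then their dyadic intervals both contain $I_1$, and so their candidates agree.

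The recursion has depth $r=O(\log^*n)$. Take $R=4^rN_0$, where $N_0$ is the least power of $4$ above $8/\eta$. The total error is at most $(6/N_0)(1+\frac14+\cdots)\le\eta$. The randomness consists of $r+1$ orders of sets of slow size, so it has a slow number of outcomes.
\end{proof}

\begin{lemma}[Monotone selection]\label{lem:monotone}
Let $\eta\in(0,1)$ with $1/\eta$ slow. There are a slow $N$ and a random map $\psi$, with a slow number of possible outcomes, that sends every nondecreasing sequence $a=(a_0,\dots,a_N)$ in $\{0,\dots,n\}$ to an integer in $[a_0,a_N]$, and has the following property. If $a_i\le b_{i+1}$ for all $i<N$, then $\Pr[\psi(a)>\psi(b)]\le\eta$.
\end{lemma}

\begin{proof}
Take $R$ and $\chi$ from Lemma~\ref{lem:stable} with error $\eta/2$. Put $B=2R-1$, $L=\lceil2B/\eta\rceil$, and $N=B^L$. An index interval $[y,y+B^j]$ with $j\ge1$ has \emph{division points} $y_i=y+iB^{j-1}$ for $0\le i\le B$, and $B$ \emph{parts} $[y_i,y_{i+1}]$. Let $Y_0=[0,N]$, and let $Y_{l+1}$ be a uniformly random part of $Y_l$ for $l<L$. Choose $l\in\{0,\dots,L-1\}$ uniformly and independently. Using the division points of $Y_l$, let $\psi(a)$ be the value of $\chi$ on the chain
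\[
 [a_{y_{R-i}},\ a_{y_{R-1+i}}],\qquad i\in[R].
\]

Fix $a$ and $b$ as in the statement. Call $[y,y']$ \emph{settled} if $a_{y'}\le b_y$. If $Y_l$ is settled, then $\psi(a)\le\psi(b)$. If no part of $Y_l$ is settled, then $b_{y_i}<a_{y_{i+1}}$ for all $i<B$. Also $a_{y_i}\le b_{y_{i+1}}$ by hypothesis. So the two chains are close, and the outputs differ with probability at most $\eta/2$.

In the remaining case, $Y_l$ is not settled but has a settled part; call such an $l$ \emph{bad}. Given that $l$ is bad, $Y_{l+1}$ is settled with probability at least $1/B$. Parts of settled intervals are settled, so the sequence $Y_0,Y_1,\dots$ passes from unsettled to settled at most once. Hence $\sum_l\Pr[l\text{ is bad}]\le B$, and the chosen $l$ is bad with probability at most $B/L\le\eta/2$.
\end{proof}

\subsection{The local rules}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Put $K=\lceil4\Delta/\kappa\rceil$ and $\kappa'=\kappa/(8K)$. Take $N$ and $\psi$ from Lemma~\ref{lem:monotone} with $\eta=\kappa'/(\lambda\Delta)$, and put $w=2N+2$ and $\Lambda=4\Delta^{Kw+2}/\kappa$. Let $h$ be an ordering as in the statement.

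\emph{Discarding descents.} A \emph{marked walk} is a directed walk in which some steps are marked, such that the thresholds of the marked steps are nonincreasing along the walk. A \emph{descent} is a marked walk with exactly $K$ marks and length at most $Kw$. Choose a maximal family of descents whose sets of marked edges are pairwise disjoint. Every descent conflicts with a slow number of others and has a description of $O(Kw\log n)$ bits. So Linial's result computes such a family by a local rule of slow radius. Let $E^*$ be the set of edges that are marked in no member of the family. By maximality, no descent has all its marks in $E^*$.

We claim that $|E^*|\ge\kappa n/2$. A descent without backward edges of $h$ is a path, and it has at most one correct marked edge. Indeed, if $e=(u,v)$ precedes $e'=(u',v')$ on it and both are correct, then $\theta(e)<h(v)\le h(u')\le\theta(e')$. The family has at most $\Delta n/K\le\kappa n/4$ descents of this kind. The descents that contain a backward edge together cover at most $\Delta^{Kw+2}n/\Lambda=\kappa n/4$ edges. Thus at least $\kappa n/2$ correct edges lie in $E^*$.

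\emph{Potentials.} The \emph{value} of a marked walk is $w$ times its number of marks, minus its length. For $v\in V$ and $k\in[n]$, let $x_v(k)$ be the maximum value of a marked walk that ends at $v$ and whose marked edges all lie in $E^*$ and have thresholds at least $k$. The empty walk has value $0$. If such a walk has at least $K$ marks, then its initial segment through the $K$-th mark is not a descent. That segment is therefore longer than $Kw$, and deleting it increases the value. Consequently
\[
 0\le x_v(k)\le(K-1)w,
\]
an optimal walk has length less than $Kw$, and $x_v$ is computed by a local rule of slow radius. The function $x_v$ is nonincreasing. By appending an edge $e=(u,v)$ to an optimal walk, without or with a mark, we get
\begin{align}
 x_v(k)&\ge x_u(k)-1 &&\text{for all }k,\label{eq:pot1}\\
 x_v(\theta(e))&\ge x_u(\theta(e))+w-1 &&\text{if }e\in E^*.\label{eq:pot2}
\end{align}

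\emph{The labeling.} For an integer $p\ge1$, let $m_v(p)$ be the largest $k$ with $x_v(k)\ge p$, or $0$ if there is none. Choose $p_0\in[Kw]$ uniformly, and set
\[
 a^v_i=m_v(p_0+N-i)\quad(0\le i\le N),\qquad g(v)=\psi(a^v).
\]
Each sequence $a^v$ is nondecreasing. By \eqref{eq:pot1}, every edge $(u,v)$ satisfies $a^u_i\le a^v_{i+1}$, so it is backward with probability at most $\eta$.

Now let $e=(u,v)\in E^*$ and $x=x_u(\theta(e))$. For all $p\in[x+1,x+w-1]$, we have $m_u(p)<\theta(e)\le m_v(p)$ by \eqref{eq:pot2}. This interval lies in $[Kw]$, and it contains $[p_0,p_0+N]$ for $w/2$ choices of $p_0$. So $e$ is forward with probability at least $1/(2K)$. Altogether,
\[
 \E[\fwd(g)-\lambda\bwd(g)]\ge\frac{\kappa n}{4K}-\lambda\eta\Delta n=\kappa'n.
\]
Each of the slow number of outcomes of $(p_0,\psi)$ gives a local rule of slow radius, and one of them attains the expectation.
\end{proof}

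\section{Splitting or predicting}\label{sec:dich}

This section proves Theorem~\ref{thm:dichotomy}. Directions of edges play no role. Isolated vertices belong to no piece and receive arbitrary predictions, so from now on $V$ denotes the set of nonisolated vertices. We set
\begin{equation}\label{eq:params}
 \xi=\frac{\zeta}{6000},\quad
 \alpha=\Bigl(\frac{\xi}{2^{16}\lambda\Delta}\Bigr)^2,\quad
 \phi=\frac{\alpha\xi}{20},\quad
 t=\Bigl\lceil\frac{\log s}{\alpha}\Bigr\rceil,\quad
 J=\Bigl\lfloor\frac{\log_8s}{10}\Bigr\rfloor.
\end{equation}
Let $P$ be the transition matrix of the walk that crosses each incident edge with probability $1/(2\Delta)$ and otherwise stays put. It is symmetric, and its diagonal entries are at least $\frac12$, so it is positive semidefinite. Unless stated otherwise, a \emph{walk} is a sequence $\omega=(x_0,\dots,x_t)$. Its \emph{weight} is $\pi(\omega)=\prod_{i<t}P(x_i,x_{i+1})$.

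\subsection{Walks with a prescribed endpoint}

The following lemma is a sampling form of the estimator of \cite{BL15}.

\begin{lemma}\label{lem:sampler}
Let $Z\subseteq V$ and $\rho\in(0,1]$. After $(t+1)|Z|/\rho$ queries, we know a set $Z^*$ of at most $|Z|/\rho$ vertices, each satisfying $P^t(v,Z)\ge\rho$. For any $v\notin Z^*$, we can then run a \emph{trial} with at most $t$ queries. It outputs each walk $\omega$ from $v$ to $Z$ with probability $\pi(\omega)/((t+1)\rho)$, and otherwise outputs nothing.
\end{lemma}

\begin{proof}
Let $u_0=\ind_Z$, $S_i=\{x:u_i(x)\ge\rho\}$, and $u_{i+1}=P(u_i\ind_{S_i})$. Since $\|u_i\|_1\le|Z|$, each $S_i$ has at most $|Z|/\rho$ vertices. We query all of $S_0,\dots,S_t$ and put $Z^*=S_t$. The number $u_i(x)$ is the total weight of the $i$-step walks $(x_{t-i},\dots,x_t)$ with $x_{t-i}=x$, $x_t\in Z$, and $x_{t-l}\in S_l$ for all $l<i$. In particular, $u_t(v)\le P^t(v,Z)$.

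A trial chooses $i\in\{0,\dots,t\}$ uniformly and walks $t-i$ steps from $v$, reaching some $x$. If $x\in S_i$, it outputs nothing. Otherwise, with probability $u_i(x)/\rho$, it appends one of the walks counted by $u_i(x)$, chosen in proportion to its weight, and outputs the result. A walk $\omega$ from $v$ to $Z$ can arise for exactly one $i$, namely the least one with $x_{t-i}\notin S_i$. Its probability is therefore as claimed.
\end{proof}

We classify every ordered pair $(v,z)$ as \emph{heavy} or \emph{light} by applying the lemma with $Z=\{z\}$ and $\rho=s^{-1/2}$. If $v\in Z^*$, the pair is heavy. Otherwise, a trial succeeds with probability $P^t(v,z)\sqrt s/(t+1)$. We run $O(t\sqrt s\log n)$ trials and call the pair heavy if the resulting estimate of $P^t(v,z)$ exceeds $1.5/s$. This test costs $\tO(\sqrt s)$ queries. By Chernoff bounds, with probability $1-o(1)$ all pairs satisfy
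\begin{equation}\label{eq:heavy}
 (v,z)\text{ heavy}\ \Longrightarrow\ P^t(v,z)>1/s,\qquad
 (v,z)\text{ light}\ \Longrightarrow\ P^t(v,z)<2/s.
\end{equation}
All probabilities and expectations below are conditioned on this event. A walk is heavy or light according to the pair $(x_0,x_t)$.

\subsection{Freezing the vertices that carry heavy walks}

We construct random sets $\varnothing=A_0\subseteq A_1\subseteq\dots\subseteq A_J=A$ of \emph{frozen} vertices. Let $\sigma_i(\omega)$ be the fraction of the $t+1$ positions of $\omega$ that lie in $A_i$, and define
\[
 \nu_j(\omega)=\pi(\omega)\,\ind\{\omega\text{ heavy}\}\prod_{i=1}^j\Bigl(1-\frac{\sigma_i(\omega)}2\Bigr),
 \qquad
 L_j(x)=\frac1{t+1}\sum_{i=0}^t\nu_j\{\omega:x_i=x\}.
\]
The total mass of $\nu_j$ is $M_j=\sum_xL_j(x)$, and $M_0\le n$.

A \emph{probe} at $x$ places $x$ at a uniformly random position and extends it in both directions by random walks, to total length $t$. The probe passes \emph{test $0$} if this walk is heavy. For $i\ge1$, \emph{test $i$} picks a fresh random position, and fails with probability $\frac12$ if the vertex there lies in $A_i$; otherwise it passes. Since $P$ is symmetric, a probe passes tests $0,\dots,i$ with probability $L_i(x)$.

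Given $A_1,\dots,A_j$, every vertex $x\notin A_j$ draws $\lceil(3/2)^j\rceil$ fresh probes. It joins $A_{j+1}$ if, for some $i\in\{0,\dots,j\}$, at least $2^{j-i}$ of them pass tests $0,\dots,i$. The case $i=j$ freezes a vertex as soon as one probe passes all tests. The cases $i<j$ keep the process cheap to evaluate. Finally, put
\[
 \ell_j=(3/2)^jL_j,\qquad \ell=\sum_{j<J}\ell_j,\qquad \nu=\sum_{j<J}(3/2)^j\nu_j,\qquad M=\sum_x\ell(x).
\]
Thus $M$ is the total mass of $\nu$.

\begin{lemma}\label{lem:freeze}
The process has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Membership in each $A_j$ can be decided with $\tO(s^{3/5})$ queries.
\item $\E M\le7n$ and $\E M_J\le7n(2/3)^J$.
\item $\Pr[x\in A]\le16\,\E\min\{1,\ell(x)\}$ for every vertex $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c_j$ be the worst-case cost of deciding membership in $A_j$. Let $q=\tO(\sqrt s)$ be the cost of drawing a probe and applying test $0$. We apply the tests in order, and stop as soon as the vertex is known to freeze. Test $i\ge1$ is then applied to fewer than $2^{j-i+1}$ probes, so
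\[
 c_{j+1}\le c_j+2(3/2)^jq+\sum_{i=1}^j2^{j-i+1}c_i.
\]
Induction gives $c_j\le8^jq$, since $1+2+\frac83<8$. Finally, $8^J\le s^{1/10}$.

(ii) By definition,
\[
 M_{j+1}=M_j-\frac12\sum_{x\in A_{j+1}}L_j(x)=\frac12M_j+\frac12\sum_{x\notin A_{j+1}}L_j(x).
\]
Multiplying by $(3/2)^{j+1}$ and summing over $j<J$, we obtain
\begin{equation}\label{eq:mass}
 \sum_{j=0}^J(3/2)^jM_j\le4M_0+3\sum_x\sum_{j<J}\ell_j(x)\ind\{x\notin A_{j+1}\}.
\end{equation}
Condition on the process through $A_j$, and let $x\notin A_j$. The probability $y$ that $x\notin A_{j+1}$ is at most $e^{-\ell_j(x)}$, and so $\ell_j(x)\,y\le1-y$. Hence the expectation of the inner sum in \eqref{eq:mass} is at most $\sum_j\Pr[x\in A_{j+1}\setminus A_j]\le1$. The right side thus has expectation at most $7n$, which gives both bounds.

(iii) By Markov's inequality, the conditional probability that $x$ joins $A_{j+1}$ is at most
\[
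 p_j=\sum_{i\le j}\frac{2(3/2)^jL_i(x)}{2^{j-i}}=2\sum_{i\le j}(3/4)^{j-i}\ell_i(x).
\]
The sum $S=\sum_{j<J}p_j$ is at most $8\ell(x)$. The probability that $x$ joins some $A_{j+1}$ with $p_0+\dots+p_j\le1$ is at most $\E\min\{1,S\}$. If $x$ joins at any other time, then $S>1$, and this event also has probability at most $\E\min\{1,S\}$.
\end{proof}

We show that alternative (a) holds if $\E|A|\ge\xi n$, and that (b) holds otherwise.

\subsection{Many frozen vertices give small pieces}

Let $\mu_{z,i}(x)=\nu\{\omega:x_0=z,\ x_i=x\}$. Associate with $x$ the vector $\varphi_x=(\mu_{z,i}(x)/(t+1))_{z,i}$, so that $\|\varphi_x\|_1=\ell(x)$.

\begin{lemma}\label{lem:smooth}
For every outcome, $\sum_{(x,y)\in E}\|\varphi_x-\varphi_y\|_1\le20\Delta\sqrt\alpha\,(M+n)$.
\end{lemma}

\begin{proof}
Assume $M>0$, and let $X=(X_0,\dots,X_t)$ have law $\nu/M$. Write $H$ for Shannon entropy. Let $F_i$ and $F_i'$ be the relative entropies of the law of $(X_0,X_i,X_{i+1})$ with respect to the two probability measures
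\[
 (z,x,y)\mapsto\mu_{z,i}(x)P(x,y)/M,\qquad (z,x,y)\mapsto\mu_{z,i+1}(y)P(x,y)/M.
\]
Then
\[
 F_i=-H(X_{i+1}\mid X_0,X_i)-\E\log P(X_i,X_{i+1}),\qquad
 F_i'-F_i=H(X_{i+1}\mid X_0)-H(X_i\mid X_0).
\]
Conditioning reduces entropy, and $\nu\le2(3/2)^J\pi\le s\pi$. Therefore
\[
 \sum_{i<t}F_i\le H(X_0)+\E\log\frac{\nu(X)}{M\pi(X)}\le\log\frac{sn}M.
\]
By \eqref{eq:heavy}, fewer than $s$ values of $X_t$ are possible given $X_0$, so $\sum_i(F_i'-F_i)=H(X_t\mid X_0)\le\log s$. It follows that $\sum_i(F_i+F_i')\le3\log s+2n/M$.

Let $T_i=\sum_{z,x,y}P(x,y)|\mu_{z,i}(x)-\mu_{z,i+1}(y)|$. Pinsker's inequality gives $T_i\le2M\sqrt{F_i+F_i'}$. By concavity and the choice of $t$,
\[
 \frac1t\sum_{i<t}T_i\le2M\sqrt{3\alpha+2\alpha n/M}\le5\sqrt\alpha\,(M+n).
\]
For an edge $(x,y)$, we have
\[
 |\mu_{z,i}(x)-\mu_{z,i}(y)|\le|\mu_{z,i}(x)-\mu_{z,i+1}(y)|+|\mu_{z,i+1}(y)-\mu_{z,i}(y)|.
\]
Sum this over $z$ and all edges. The first terms total at most $2\Delta$ times the part of $T_i$ with $x\ne y$. Since $P(y,y)\ge\frac12$, the second terms total at most $2\Delta$ times the part with $x=y$. So the sum is at most $2\Delta T_i$ for $i<t$. The symmetric argument bounds the sum for $i=t$ by $2\Delta T_{t-1}$. Averaging over $i$ proves the lemma.
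\end{proof}

\paragraph{The splitter.}
For every $(z,i)$, take an independent Poisson process of rate one on $(0,\infty)$, and give every point an independent uniform priority in $[0,1]$. A vertex $x$ \emph{sees} the points of process $(z,i)$ below $\varphi_x(z,i)$. If it sees any point at all, it chooses the one with the least priority. A piece is the set of vertices that choose one particular point.

A piece of process $(z,i)$ lies within distance $t$ of $z$. Hence the piece of $x$ is determined by the heavy pairs and the sets $A_j$ within distance $3t$ of $x$. It can be listed with $\Delta^{O(t)}s\le s^C$ queries, where $C=O(\log\Delta/\alpha)$ does not depend on $a$.

\begin{proof}[Proof of (a) when $\E|A|\ge\xi n$]
Given the freezing process, $x$ lies in a piece with probability $1-e^{-\ell(x)}\ge\frac12\min\{1,\ell(x)\}$. By Lemma~\ref{lem:freeze}(iii), the pieces cover at least $\xi n/32$ vertices in expectation. These vertices are not isolated, so $\E[\ein+\ebd]\ge\xi n/64$.

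The endpoints $x,y$ of a boundary edge see different sets of points, which happens with probability at most $\|\varphi_x-\varphi_y\|_1$. Lemmas~\ref{lem:smooth} and~\ref{lem:freeze}(ii) give $\E\ebd\le160\Delta\sqrt\alpha\,n$. By \eqref{eq:params}, we conclude that $\E[\ein-\lambda\ebd]\ge\xi n/128$. This variable never exceeds $\Delta n$, so it is at least $\xi n/256$ with probability at least $\xi/(256\Delta)$. This proves (a), also after removing the conditioning on \eqref{eq:heavy}.
\end{proof}

\subsection{Few frozen vertices allow prediction}

Put $\beta=J/(t+1)$ and $\gamma=\log s/(200t)$. Then $\gamma\ge\alpha/400$ and $\beta\le10\gamma$. Let $W$ be the diagonal matrix with $W_x=e^{-\beta}$ for $x\in A$ and $W_x=1$ otherwise. The matrix $Q=WPW$ is symmetric, with eigenvalues in $[0,1]$. The entry $Q^t(v,z)$ is the sum of $\pi(\omega)w(\omega)$ over the walks from $v$ to $z$, where
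\[
 w(\omega)=\prod_{i<t}W_{x_i}W_{x_{i+1}}\le e^{-J\sigma_J(\omega)}\le\prod_{i=1}^J\Bigl(1-\frac{\sigma_i(\omega)}2\Bigr).
\]
Here we used $e^{-y}\le1-y/2$ on $[0,1]$. Write $Q^t=K_{\rm h}+K_{\rm l}$, where $K_{\rm h}$ keeps the heavy entries and $K_{\rm l}$ the light ones. The entries of $K_{\rm h}$ sum to at most $M_J$, and every entry of $K_{\rm l}$ is below $2/s$. Both matrices have column sums at most one.

\paragraph{The predictor.}
Fix unit vectors $c_1,\dots,c_n\in\mathbb R^b$ with pairwise distances at least $1$, where $b=O(\log n)$; normalized random sign vectors will do. Put
\[
 p=s^{-9/10},\qquad\rho=s^{-4/5},\qquad T=\lceil s^{3/20}\rceil.
\]
Let $Z$ contain each vertex independently with probability $p$, and apply Lemma~\ref{lem:sampler} to $Z$ and $\rho$. We abort if $|Z|>2pn$. This has probability $o(1)$, and we analyze the procedure without the abort. The preprocessing costs $\tO(n/s^{1/10})$ queries.

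Every vertex $v\notin Z^*$ runs $T$ trials. For $z\in Z$, let $\Phi_v(z)$ be $(t+1)\rho/(pT)$ times the sum of $w(\omega)$ over the trials that output a light walk $\omega$ ending at $z$. Its expectation over the trials is $K_{\rm l}(v,z)/p$. For $v\in Z^*$, put $\Phi_v=0$. By Lemma~\ref{lem:freeze}(i), computing $\Phi_v$ costs $T\cdot\tO(s^{3/5})=\tO(s^{3/4})$ queries.

An \emph{advice string} is a map $y:Z\to[-n,n]^b$ whose entries are multiples of $n^{-2}$. Its labeling assigns to $v$ the index of the vector $c_i$ nearest to $\sum_{z\in Z}\Phi_v(z)y(z)$, with ties broken by index. There are $\exp(\tO(pn))$ advice strings, and $\Phi_v$ determines all their labels at $v$.

\begin{proof}[Proof of (b) when $\E|A|<\xi n$]
Let $\tau$ cut at most $\phi n$ edges, and put $f(v)=c_{\tau(v)}$. Matrices act on vector-valued functions coordinatewise, and $\|f\|^2=\sum_v\|f(v)\|^2$. Since $1-uu'\le(1-u)+(1-u')$ for $u,u'\le1$,
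\[
 \langle f,(I-Q)f\rangle=\sum_{x,x'}P(x,x')\bigl(1-W_xW_{x'}\langle f(x),f(x')\rangle\bigr)\le\phi n+2\beta|A|.
\]
Let $f_0$ be the projection of $f$ onto the eigenspaces of $Q$ with eigenvalue at least $e^{-\gamma}$. Then
\begin{equation}\label{eq:proj}
 \E\|f-f_0\|^2\le\frac2\gamma(\phi n+2\beta\xi n)\le80\xi n.
\end{equation}
Moreover, $f_0=Q^tg$ for a function $g$ with $\|g\|^2\le e^{2\gamma t}n=s^{1/100}n$. This function does not depend on $Z$ or on the predictor's trials. We approximate $f_0$ in three steps.

\emph{Dropping the heavy part.} By Cauchy--Schwarz and Lemma~\ref{lem:freeze}(ii),
\[
 \E\sum_v\|K_{\rm h}g(v)\|\le\E\bigl[\sqrt{M_J}\,\|g\|\bigr]\le\sqrt7\,(2/3)^{J/2}s^{1/200}n=o(n),
\]
because $(2/3)^{J/2}=O(s^{-0.009})$.

\emph{Sampling the advice vertices.} Let $f_1(v)=p^{-1}\sum_{z\in Z}K_{\rm l}(v,z)g(z)$. Its expectation over $Z$ is $K_{\rm l}g(v)$, and
\[
 \E_Z\|f_1-K_{\rm l}g\|^2\le\frac1p\sum_{v,z}K_{\rm l}(v,z)^2\|g(z)\|^2\le\frac{2\|g\|^2}{ps}=o(n).
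\]

\emph{Sampling the walks.} Let $f_2(v)=\sum_{z\in Z}\Phi_v(z)g(z)$. For $v\notin Z^*$, its expectation over the trials is $f_1(v)$, and its variance is at most
\[
 \frac{(t+1)\rho}{p^2T}\sum_{z\in Z}P^t(v,z)\|g(z)\|^2.
\]
Summed over $v$ and averaged over $Z$, this is at most $(t+1)\rho\|g\|^2/(pT)\le(t+1)s^{-1/25}n=o(n)$. Also $\E|Z^*|\le pn/\rho=o(n)$.

By Markov's inequality, $\|f_2(v)-f_0(v)\|\le\frac15$ for all but $o(n)$ vertices in expectation. By \eqref{eq:proj}, $\|f_0(v)-f(v)\|\le\frac14$ for all but $1280\xi n$ vertices in expectation. Round the restriction of $g$ to $Z$ to an advice string. Since $\|\Phi_v\|_1\le n$, this changes each $f_2(v)$ by at most $\sqrt b/n$. Whenever the two bounds hold at $v$, the computed vector is at distance less than $\frac12$ from $c_{\tau(v)}$, and so the label is $\tau(v)$. The expected number of errors is at most $1280\xi n+o(n)\le\zeta n/4$. Hence there are at most $\zeta n$ errors with probability at least $\frac34-o(1)$. This proves (b) and completes the proof of Theorem~\ref{thm:dichotomy}.
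\end{proof}

\section{A linear lower bound without incoming edges}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. All hidden constants in this section are absolute. We may assume that $\delta^3n$ exceeds a large constant, since otherwise the theorem only asks for one query.

\subsection{The hard input distributions}

Put $d=2^{22}$, $p=2^{-15}$, and $L=\lceil2/\delta\rceil$. Let $m$ be the largest even integer with $(2+1/p)mL\le n$. Thus $mL=\Theta(n)$ and $m/L^2=\Theta(\delta^3n)$.

The \emph{base graph} has $N$ vertices, partitioned uniformly at random into $\lfloor m/L\rfloor$ \emph{hubs} $A$, a \emph{core} $B$ of size $m$, and $m/p$ \emph{sources} $S$. Every vertex, whatever its type, has $d$ outgoing edges with independent heads. A head is uniform in $B$ with probability $p$, and uniform in $A$ otherwise. A \emph{core edge} has both endpoints in $B$.

Each base edge $e=(x,y)$ receives a \emph{shift} $w_e\in\mathbb Z_L$. Choose independent uniform offsets $o_x\in\mathbb Z_L$. For core edges, put
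\[
 w_e=o_y-o_x+1\quad\text{in the YES case},\qquad w_e=o_y-o_x\quad\text{in the NO case}.
\]
All other shifts are independent and uniform. The input has vertex set $[N]\times\mathbb Z_L$, and an edge from $(x,i)$ to $(y,i+w_e)$ for every $e=(x,y)$ and every $i$. We delete loops, merge parallel edges, and add isolated vertices to reach $n$ vertices. The \emph{phase} of $(x,i)$ is $i-o_x$.

\begin{lemma}\label{lem:dist}
Every YES input is $\delta$-close to acyclic. With probability $1-o(1)$, a NO input is $\eps$-far for an absolute constant $\eps>0$.
\end{lemma}

\begin{proof}
In a YES input, delete the at most $dm$ edges leaving copies of hubs. Sources have no incoming edges, so the remaining cycles consist of copies of core edges, each of which raises the phase by one. Deleting the at most $dm$ edges leaving core vertices of phase $0$ destroys these cycles. Finally, $2dm\le2dn/L\le\delta dn$.

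For a fixed half $U$ of $B$, the number of edges from $U$ to $B\setminus U$ is binomial with mean $dpm/4=32m$. It is below $16m$ with probability at most $e^{-4m}$. By a union bound over the at most $2^m$ halves, with probability $1-o(1)$ every ordering of $B$ has at least $16m$ backward edges, and at least $16m/d$ after merging. A NO input contains one copy of the core for each phase. So its minimum feedback arc set has size at least $16mL/d=\Omega(n)$.
\end{proof}

\subsection{The observed core is a forest}

Fix a deterministic algorithm with $q\le c\delta^3n$ queries. We let a query to $(x,i)$ reveal the heads and shifts of all base edges leaving $x$, which can only help the algorithm. Let $H$ be the multigraph of the base vertices and edges seen so far. It has at most $k=(d+1)q$ vertices. Given a small absolute constant $\eta>0$, we choose $c$ so that $k\le\eta m/L^2$; in particular, $k\le|A|/4$. Cycles, paths, and components of $H$ ignore directions, and loops and parallel edges count as cycles. In the \emph{null experiment}, all shifts are independent and uniform.

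\begin{lemma}\label{lem:forest}
In the null experiment, the core edges of $H$ contain a cycle with probability $O(\eta)$.
\end{lemma}

\begin{proof}
\emph{Sparsity.} An edge hits a given set of $j$ vertices with probability at most $j/|A|$. For $1\le j\le k$, the probability that some $j$ base vertices span at least $2j$ edges is therefore at most
\[
 \binom Nj\binom{dj}{2j}\Bigl(\frac j{|A|}\Bigr)^{2j}=\Bigl(O\Bigl(\frac{jN}{|A|^2}\Bigr)\Bigr)^j=(O(\eta))^j.
\]
Expose the edges one at a time, and stop as soon as $H$ contains such a set. This happens with probability $O(\eta)$. From now on, $H$ is the graph at this stop or at the end of the execution. Every $j$ of its vertices span at most $2j$ edges. By Hall's theorem, each edge can be assigned to one of its endpoints so that every vertex receives at most two edges.

\emph{Posterior types.} The shifts carry no information. Given the transcript, the probability of a partition is thus proportional to a product over the exposed edges. An edge contributes $p/m$, $(1-p)/|A|$, or $0$, according as its head is a core vertex, a hub, or a source. Fix a vertex $v$ of indegree $j$ in $H$, and condition also on the types of all other vertices of $H$. At least three quarters of the places in each class remain free. If $j\ge1$, the odds of core against hub are at most
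\[
 \frac{4m}{3|A|}\Bigl(\frac{p|A|}{(1-p)m}\Bigr)^j\le(2p)^j.
\]
If $j=0$, the odds of core against source are at most $4p/3$. Put $p_v=(2p)^{\max\{1,j\}}$. By the chain rule, given the transcript, any set $X$ of vertices of $H$ lies in $B$ with probability at most $\prod_{v\in X}p_v$.

\emph{Counting paths.} Let $r_v=\sqrt{p_v}$. Let $M(u,v)$ be $r_ur_v$ times the number of edges between $u$ and $v$ for $u\ne v$, and put $M(v,v)=0$. Write $M=M_1+M_1^{\mathsf T}$, where row $u$ of $M_1$ accounts for the at most two edges assigned to $u$. Every vertex satisfies $p_v\deg_H(v)\le2p(d+1)$. Hence, for every vector $x$,
\[
 \|M_1x\|^2\le2\cdot2p\sum_vp_v\deg_H(v)\,x_v^2\le8p^2(d+1)\|x\|^2,
\]
and so $\|M\|\le\frac12$. For $u\in B$, let $C(u)$ be its component in the core part of $H$. A union bound over paths gives
\[
 \E\Bigl[\sum_{u\in B\cap V(H)}|C(u)|\Bigm|\text{transcript}\Bigr]\le\sum_{l\ge0}r^{\mathsf T}M^lr\le2\|r\|^2\le4pk.
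\]

\emph{Closing a cycle.} Condition on the partition and the past. A new edge from $u\in B$ closes a core cycle with probability $p/m$ times the size of the current component of $u$. Components only grow, and each vertex has $d$ outgoing edges. So the probability of a core cycle up to the stop is at most $(dp/m)\cdot4pk=O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
On any forest of core edges, the differences $o_y-o_x$ are independent and uniform. Fix the partition and the base graph. A transcript whose core edges form a forest then has the same probability in the YES, NO, and null experiments. By Lemma~\ref{lem:forest}, the YES and NO transcripts are at total variation distance $O(\eta)$, which is below $\frac1{10}$ for small $\eta$. Averaging over the coins extends this to randomized algorithms. By Lemma~\ref{lem:dist}, a $(\delta,\eps)$-tester would need distance at least $\frac13-o(1)$.
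\end{proof}

\section{Concluding remarks and open problems}

With incoming and outgoing edges, acyclicity can be tested with a polynomial saving in queries, at a tolerance that decays more slowly than the inverse of any fixed iterated logarithm. With outgoing edges alone, the same task needs almost linearly many queries, and every constant tolerance needs linearly many.

The main question left by this work is whether Theorem~\ref{thm:upper} holds with a constant tolerance $\delta(d,\eps)>0$. Theorem~\ref{thm:dichotomy} already has constant parameters, and Lemma~\ref{lem:stable} is the only source of the dependence on $n$. In the corresponding privacy problem, a dependence on $\log^*n$ is necessary \cite{CLNSS23}, so we expect that a different rounding step would be needed. It would also be interesting to obtain a sublinear running time, and to improve our exponent $c$, which is exponentially small in a power of $d/\eps$. Finally, the hubs in Theorem~\ref{thm:lower} have average indegree $\Theta(1/\delta)$. We do not know whether that theorem holds, at a fixed $\eps$, when the indegrees are bounded by an absolute constant as well.

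\begin{thebibliography}{GKLMS21}
\small
\bibitem[ABS15]{ABS15} S. Arora, B. Barak, and D. Steurer. Subexponential algorithms for Unique Games and related problems. \emph{J. ACM}, 2015.
\bibitem[BDKY15]{BDKY15} I. Benjamini, H. Duminil-Copin, G. Kozma, and A. Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.}, 2015.
\bibitem[BL15]{BL15} S. Banerjee and P. Lofgren. Fast bidirectional probability estimation in Markov models. \emph{NIPS}, 2015.
\bibitem[BNS16]{BNS16} A. Beimel, K. Nissim, and U. Stemmer. Private learning and sanitization: pure vs.\ approximate differential privacy. \emph{Theory Comput.}, 2016.
\bibitem[BNSV15]{BNSV15} M. Bun, K. Nissim, U. Stemmer, and S. Vadhan. Differentially private release and learning of threshold functions. \emph{FOCS}, 2015.
\bibitem[BOT02]{BOT02} A. Bogdanov, K. Obata, and L. Trevisan. A lower bound for testing 3-colorability in bounded-degree graphs. \emph{FOCS}, 2002.
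\bibitem[BR02]{BR02} M. A. Bender and D. Ron. Testing properties of directed graphs: acyclicity and connectivity. \emph{Random Struct. Algorithms}, 2002.
\bibitem[CLNSS23]{CLNSS23} E. Cohen, X. Lyu, J. Nelson, T. Sarl\'os, and U. Stemmer. \~Optimal differentially private learning of thresholds and quasi-concave optimization. \emph{STOC}, 2023.
\bibitem[CPW26]{CPW26} A. Czumaj, P. Peng, and Y. Wang. Near-linear lower bounds for testing directed acyclicity. arXiv:2611.04901, 2026.
\bibitem[CRSS22]{CRSS22} X. Chen, T. Randolph, R. A. Servedio, and T. Sun. A lower bound on cycle-finding in sparse digraphs. \emph{ACM Trans. Algorithms}, 2022.
\bibitem[ENSS98]{ENSS98} G. Even, J. Naor, B. Schieber, and M. Sudan. Approximating minimum feedback sets and multicuts in directed graphs. \emph{Algorithmica}, 1998.
\bibitem[GGR98]{GGR98} O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 1998.
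\bibitem[GKLMS21]{GKLMS21} G. Gluch, M. Kapralov, S. Lattanzi, A. Mousavifar, and C. Sohler. Spectral clustering oracles in sublinear time. \emph{SODA}, 2021.
\bibitem[KMNT20]{KMNT20} M. Kapralov, S. Mitrovi\'c, A. Norouzi-Fard, and J. Tardos. Space efficient approximation to maximum matching size from uniform edge samples. \emph{SODA}, 2020.
\bibitem[KT02]{KT02} J. Kleinberg and \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM}, 2002.
\bibitem[Lin92]{Lin92} N. Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.}, 1992.
\bibitem[PRR06]{PRR06} M. Parnas, D. Ron, and R. Rubinfeld. Tolerant property testing and distance approximation. \emph{J. Comput. Syst. Sci.}, 2006.
\bibitem[PY23]{PY23} P. Peng and Y. Yoshida. Sublinear-time algorithms for Max Cut, Max E2Lin$(q)$, and Unique Label Cover on expanders. \emph{SODA}, 2023.
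\bibitem[RS96]{RS96} R. Rubinfeld and M. Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.}, 1996.
\bibitem[Sey95]{Sey95} P. D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 1995.
\bibitem[Yos26a]{Yos26a} Y. Yoshida. Lower bounds for testing directed acyclicity in the unidirectional bounded-degree model. arXiv:2604.13577, 2026.
\bibitem[Yos26b]{Yos26b} Y. Yoshida. Tolerant testing for bipartiteness and Unique Games. arXiv:2605.17760, 2026.
\bibitem[Yos26c]{Yos26c} Y. Yoshida. A one-sided sublinear-query tester for bounded-degree 2SAT. arXiv:2611.16176, 2026.
\bibitem[Yos26d]{Yos26d} Y. Yoshida. Bounded-width CSPs are testable with sublinear queries in the bounded-degree model. arXiv:2612.05371, 2026.
\end{thebibliography}

\end{document}
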